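# A diagonal proof of Goldstern's theorem on clones above the unary operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a countably infinite set, two maximal binary clones $T_1$ and $T_2$ contain all unary operations. Goldstern proved that $T_1$ is Borel and finitely generated over the unary operations, whereas $T_2$ is complete coanalytic and not countably generated over them. We give a short elementary proof. The main step is a direct diagonal argument: given any proposed generators of $T_2$, it writes down a function that they miss. Apart from the standard definitions of analytic sets, we use only Ramsey's theorem.

## 1. The theorem

Let $\mathscr O^{(n)}$ be the set of $n$-ary operations on $\mathbb N=\{0,1,\dots\}$, with the product topology, and let $\mathscr O$ be the disjoint sum of these spaces. A *clone* is a set of operations that contains the projections and is closed under composition. A *binary clone* is the binary part of a clone. For $B\subseteq\mathscr O^{(2)}$, put
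$$\operatorname{Pol}(B)=\{f\in\mathscr O: f(g_1,\dots,g_n)\in B\text{ for all }g_1,\dots,g_n\in B\}.$$
A set $G$ *generates $D$ over $\mathscr O^{(1)}$* if $D$ is the clone generated by $G\cup\mathscr O^{(1)}$ or, when $D\subseteq\mathscr O^{(2)}$, the binary part of that clone.

Let $U$ be the set of binary operations of the form $u(x)$ or $u(y)$, and let $\nabla=\{(x,y):x<y\}$. Gavrilov's two maximal binary clones [2] are defined as follows.

* $T_1$ consists of the functions $f(x,y)$ that are bounded by a function of $x$ or by a function of $y$. Thus $f\notin T_1$ if and only if $f$ is unbounded both on some line $\{a\}\times\mathbb N$ and on some line $\mathbb N\times\{b\}$.
* $T_2$ consists of the functions $f$ such that no $f(u,v)$ with $u,v\in U$ is injective on $\nabla$. Thus $f\notin T_2$ if and only if there are sequences $(a_i)$ and $(b_j)$ such that

  **(a)** the values $f(a_i,b_j)$, $i<j$, are pairwise distinct, or

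  **(b)** the values $f(b_j,a_i)$, $i<j$, are pairwise distinct.

This is the definition of $T_2$ in [4]. Section 6 checks that it agrees with the one in [3].

Write $\mathcal N=\mathbb N^{\mathbb N}$. A subset of a Polish space $Z$ is *analytic* if it is the projection of a closed subset of $Z\times\mathcal N$ or, equivalently, if it is empty or a continuous image of $\mathcal N$ [6, §14]. A set is *coanalytic* if its complement is analytic. It is *complete coanalytic* if, in addition, every coanalytic subset of $\mathcal N$ is a continuous preimage of it.

Fix an injection $p:\mathbb N^2\to\mathbb N\setminus\{0\}$. Let $p_\Delta(x,y)=p(x,y)$ for $x>y$, and $p_\Delta(x,y)=0$ otherwise.

**Theorem (Goldstern [3]).**

**(A)** *$T_1$ is Borel and is generated over $\mathscr O^{(1)}$ by $p_\Delta$.*

**(B)** *The sets $T_2$, $T_1\cap T_2$, $\operatorname{Pol}(T_2)$ and $\operatorname{Pol}(T_1\cap T_2)$ are complete coanalytic.*

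**(C)** *None of these four sets is generated over $\mathscr O^{(1)}$ by a countable set, or even by an analytic set.*

### Previous proofs and what is new

Goldstern obtains (B) by a reduction from the set of well-founded trees, quoting its completeness. He deduces (C) from (B), using the existence of a non-analytic coanalytic set and the closure properties of analytic sets. The survey [4] deduces (C) in the same way, and Pinsker [7] gives a close variant of Goldstern's proof of (A). I know of no other proofs.

The present proof makes three simplifications.

1. **Part (C) needs neither (B) nor the theory behind it.** One diagonal step (Lemma 2) replaces the completeness of the well-founded trees and the universal-set construction of a non-analytic coanalytic set. For countable generating sets, the proof involves no analytic sets and no ordinals.
2. **The reduction in (B) starts from the definition of a coanalytic set.** The coding is Goldstern's, with its side conditions removed. An arbitrary set of words replaces the tree, only one argument is tested for membership, and the enumeration of words is arbitrary. The saving in (B) itself is modest, but this freedom is what makes Lemma 2 short.
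3. **Part (A) is one observation applied twice.** It uses one auxiliary binary function, where [3] uses five ($q,p',f_1,f_2,f'$).

We also prove that the four sets are coanalytic, which [3] leaves implicit. For the two $\operatorname{Pol}$ clones this rests on Lemma 4, which is known [2, 5] and is reproved here in a few lines.

Throughout, $D$ is any of the four sets in (B). Sections 2 and 3 use only that
$$T_1\cap T_2\ \subseteq\ D\cap\mathscr O^{(2)}\ \subseteq\ T_2. \tag{1}$$
This is trivial for $T_2$ and $T_1\cap T_2$. For the other two sets it holds because $T_1$ and $T_2$ are binary clones, as we verify independently in Section 4.

## 2. A family of functions

Identify $\mathbb N$, by any bijection, with the set of *words*, that is, finite sequences of natural numbers. Write $s\prec t$ if $s$ is a proper prefix of $t$, and write $z|n$ for the prefix of length $n$ of $z\in\mathcal N$. For any set $S$ of words, define
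$$f_S(s,t)=\begin{cases}p(s,t)&\text{if }s\in S\text{ and }s\prec t,\\0&\text{otherwise.}\end{cases}$$

**Lemma 1.** *Every $f_S$ lies in $T_1$. Moreover, $f_S\notin T_2$ if and only if some $z\in\mathcal N$ has infinitely many prefixes in $S$.*

*Proof.* For fixed $t$, the function $f_S(\cdot,t)$ takes finitely many values. Hence $f_S\in T_1$, and (b) is impossible.

If $s_0\prec s_1\prec\cdots$ lie in $S$, then (a) holds with $a_i=b_i=s_i$.

Conversely, suppose (a) holds. The $a_i$ are then distinct. At most one of the values in (a) is $0$, so after discarding finitely many indices none is. Thus $a_i\in S$ and $a_i\prec b_j$ whenever $i<j$. Any two of the $a_i$ are prefixes of a common $b_j$, so they are comparable. Their union is the required $z$. ∎

**Proof of hardness in (B).** Let $C\subseteq\mathcal N$ be the complement of the projection of a closed set $K\subseteq\mathcal N\times\mathcal N$. For $w\in\mathcal N$, form the usual set of approximate witnesses
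$$S(w)=\{z|n:\ n\in\mathbb N,\ (w',z)\in K,\ w'|n=w|n\}.$$
Since $K$ is closed, $z$ has infinitely many prefixes in $S(w)$ exactly when $(w,z)\in K$. By Lemma 1 and (1),
$$w\in C\iff f_{S(w)}\in D.$$
If $s$ has length $n$, then $f_{S(w)}(s,t)$ depends only on $w|n$. So $w\mapsto f_{S(w)}$ is continuous. ∎

## 3. The diagonal argument

A family $(g_z)_{z\in\mathcal N}$ of binary operations is *continuous* if, for all $z,s,t$, some finite prefix of $z$ determines $g_z(s,t)$. We diagonalize against $g_z$ on the prefixes of its own index $z$.

**Lemma 2.** *If $(g_z)_{z\in\mathcal N}$ is a continuous family in $T_2$, then some member of $T_1\cap T_2$ differs from every $g_z$.*

*Proof.* Fix $z$. The numbers $p(z|i,z|j)$, $i<j$, are distinct. Since $g_z\in T_2$, there are $i<j$ with
$$g_z(z|i,z|j)\ne p(z|i,z|j).$$
Let $(i(z),j(z))$ be the first such pair, ordering pairs by $j$ and then by $i$. Put
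$$S=\{\,z|i(z):z\in\mathcal N\,\}.$$
At the point $(z|i(z),z|j(z))$, the function $f_S$ agrees with $p$ and $g_z$ does not. So $f_S\ne g_z$ for every $z$.

Finding the first pair involves only finitely many values of $g_z$. Hence for each $z$ there is $m>i(z)$ such that $i(w)=i(z)$ for all $w$ extending $z|m$. No member $w|i(w)$ of $S$ can extend $z|m$, since its length would then be $i(z)<m$. So each $z$ has only finitely many prefixes in $S$, and $f_S\in T_1\cap T_2$ by Lemma 1. ∎

**Proof of (C).** Let $G$ be a countable set of operations. List as $\tau_0,\tau_1,\dots$ all terms built from the variables $x,y$, symbols for the members of $G$, and unary symbols $u_0,u_1,\dots$.

For $z\in\mathcal N$, define $z_k\in\mathcal N$ by $z_k(m)=z(p(k,m))$. Let $g_z$ be the operation defined by $\tau_{z(0)}$ when each $u_k$ is interpreted as $z_k$. Since $p$ is injective and omits $0$, we can prescribe $z(0),z_0,z_1,\dots$ independently. So the $g_z$ are exactly the binary operations generated by $G\cup\mathscr O^{(1)}$. Evaluating a term at a point reads finitely many entries of $z$, so the family is continuous.

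If $G$ generated $D$, then by (1) this family would lie in $T_2$ and contain $T_1\cap T_2$. This contradicts Lemma 2.

For analytic $G$, only the symbols change. Write each nonempty $G\cap\mathscr O^{(n)}$ as the image of a continuous map $w\mapsto h^n_w$ on $\mathcal N$. Replace the symbols for members of $G$ by $n$-ary symbols $h^{n,k}$, $k\in\mathbb N$. Give all symbols, including the $u_k$, distinct numbers. Interpret symbol number $r$ as $z_r$ if it is some $u_k$, and as $h^n_{z_r}$ if it is some $h^{n,k}$. The same argument applies. ∎

## 4. The upper bounds

Call $g\in\mathscr O^{(2)}$ *homogeneous* if the truth of $g(a,b)=g(c,d)$ depends only on the order type of $(a,b,c,d)$, equalities included.

Ramsey's theorem says that every finite colouring of the four-element subsets of $\mathbb N$ has an infinite monochromatic set. Given $g_1,\dots,g_n$, colour $\{x_1<x_2<x_3<x_4\}$ by the set of tuples $(k,a,b,c,d)$ for which $g_k(x_a,x_b)=g_k(x_c,x_d)$. If $e$ enumerates an infinite monochromatic set in increasing order, then every $g_k(e(x),e(y))$ is homogeneous.

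The next lemma is the standard step in the canonical Ramsey theorem of Erdős and Rado [1].

**Lemma 3.** *Suppose $g$ is homogeneous and agrees on $\nabla$ with no member of $U$. If $a<b$ and $g(a,b)=g(c,d)$, then $\{c,d\}=\{a,b\}$. In particular, $g$ is injective on $\nabla$.*

*Proof.* If $a\notin\{c,d\}$, homogeneity gives
$$g(2a,2b)=g(2c,2d)=g(2a+1,2b).$$
Hence $g(x,y)=g(x',y)$ whenever $x<x'<y$, so on $\nabla$ the function $g$ depends only on $y$. If $b\notin\{c,d\}$, we get $g(2a,2b)=g(2a,2b+1)$ in the same way, so on $\nabla$ it depends only on $x$. ∎

**Lemma 4.** *Let $B$ be $T_1$, $T_2$ or $T_1\cap T_2$. Then $f\in\operatorname{Pol}(B)$ if and only if $f(u_1,\dots,u_n)\in B$ for all $u_1,\dots,u_n\in U$.*

*Proof.* Necessity follows from $U\subseteq B$. For sufficiency, the third case follows from the first two. Suppose that $g_1,\dots,g_n\in B$ and $h=f(g_1,\dots,g_n)\notin B$. We replace the $g_k$ by members of $U$.

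Let $B=T_2$. Some $h(u,v)$ with $u,v\in U$ is injective on $\nabla$. Substituting members of $U$ preserves $T_2$, because $U$ is closed under composition. We may therefore assume that $h$ itself is injective on $\nabla$ and, by Ramsey's theorem, that every $g_k$ is homogeneous. No $g_k$ is injective on $\nabla$, so by Lemma 3 each agrees there with some $u_k\in U$. Then $f(u_1,\dots,u_n)\notin T_2$.

Let $B=T_1$. There are infinite sets $L\subseteq\{a\}\times\mathbb N$ and $M\subseteq\mathbb N\times\{b\}$, omitting $(a,b)$, on each of which $h$ is injective. Each $g_k$ is bounded on $L$ or on $M$. After passing to infinite subsets, each $g_k$ is constant on $L$ or on $M$. On $L\cup M$ it is then a function of $x$ in the first case and of $y$ in the second. So it agrees there with some $u_k\in U$, and $f(u_1,\dots,u_n)\notin T_1$. ∎

By the definitions, $f\in B$ and $u,v\in U$ imply $f(u,v)\in B$. Lemma 4 therefore gives $B\subseteq\operatorname{Pol}(B)$, so $B$ is a binary clone. Substituting the two projections gives $\operatorname{Pol}(B)\cap\mathscr O^{(2)}=B$. This proves (1).

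**End of the proof of (B).** We have $f\notin T_2$ exactly when some sequences $(a_i),(b_j)$ satisfy (a) or (b). We have $f\notin T_1$ exactly when some sequences satisfy
$$f(a_0,b_m)\ge m\quad\text{and}\quad f(a_m,b_0)\ge m\qquad\text{for all }m.$$
These are closed conditions on $f$ and the sequences, and so is their disjunction. Hence $T_2$ and $T_1\cap T_2$ have analytic complements.

For $\operatorname{Pol}(B)$, Lemma 4 lets us add $u_1,\dots,u_n\in U$ to the witness and impose the same condition on $f(u_1,\dots,u_n)$. The condition remains closed, since $U$ is closed and composition is continuous. ∎

## 5. Generating $T_1$

**Proof of (A).** The condition $\forall x\,\exists m\,\forall y\ f(x,y)\le m$ is Borel, as is its mirror image. So $T_1$ is Borel.

Let $C$ be the binary clone generated by $p_\Delta$ over $\mathscr O^{(1)}$. Since $p_\Delta\in T_1$, we have $C\subseteq T_1$. We isolate the padding trick of [3] as a rule:

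> If $g\in C$ is bounded by a function of $x$, then every function of the pair $(x,g(x,y))$ lies in $C$. Likewise, if $g\in C$ is bounded by a function of $y$, then every function of $(y,g(x,y))$ lies in $C$.

Indeed, choose a strictly increasing $F$ with $g(x,y)<F(x)$. Then
$$p_\Delta(F(x),g(x,y))=p(F(x),g(x,y))$$
determines both $x$ and $g(x,y)$. So any function of this pair is obtained by applying a unary operation.

Now let $f\in T_1$. By symmetry, assume that $f$ is bounded by a function of $x$. Put
$$h(x,y)=\begin{cases}2y+1&\text{if }y\le x,\\2f(x,y)&\text{if }y>x.\end{cases}$$
Then $h$ is a function of the pair $(y,p_\Delta(y,x))$, whose second entry is $0$ if $y\le x$ and determines $x$ otherwise. By the rule, $h\in C$.

Next, $h$ is bounded by a function of $x$. Also, $f$ is a function of $(x,h(x,y))$, since an odd value of $h$ gives $y$ and an even value gives $f(x,y)$. By the rule again, $f\in C$. ∎

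This completes the proof of the theorem.

## 6. Complements

**Coatoms.** Two lattice-theoretic conclusions of [3] follow quickly.

First, no analytic binary clone is a coatom of the interval $[U,T_2]$. Otherwise it would generate $T_2$ together with one more function, contrary to (C).

Second, $T_1\cap T_2$ is the largest element of $[U,T_1]$ other than $T_1$. It differs from $T_1$ because $p_\Delta\notin T_2$. If $f\notin T_2$, then some $g=f(u,v)$ with $u,v\in U$ is homogeneous and injective on $\nabla$. By Lemma 3 and parity, a value taken by $g(2y+1,2x)$ at a point with $x>y$ is taken at no other point. So $p_\Delta$ is a unary function of $g(2y+1,2x)$. By (A), every binary clone containing $U$ and $f$ contains $T_1$.

**The definition of $T_2$.** In [3], $f\notin T_2$ means that, for some infinite $S_1,S_2\subseteq\mathbb N$, the function $f$ is *canonical* on $S_1\times S_2$ and injective on one of its triangles $x<y$ and $x>y$. Canonical means that:

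* on each triangle, $f$ is constant, injective, or an injective function of one variable; and
* the two ranges are disjoint, or else $S_1=S_2$ and $f$ is symmetric there.

Such sets give (a) or (b): choose an increasing sequence alternately from the two sets.

Conversely, assume (a), the case (b) being symmetric. Both sequences tend to infinity. Pass to a subsequence of indices so that $\max(a_i,b_i)<\min(a_{i+1},b_{i+1})$ and $g(i,j)=f(a_i,b_j)$ is homogeneous. Put
$$S_1=\{a_i:i\text{ odd}\},\qquad S_2=\{b_j:j\text{ even}\}.$$
Then $f$ is injective on the triangle $x<y$, and by Lemma 3 and parity the two ranges are disjoint. Lemma 3 applied to the transpose of $g$ shows that, on the other triangle, $f$ is injective or a function of one variable. By homogeneity, that function is constant or injective. So the two definitions agree.
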